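\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\rd}{\mathbb{R}^d}
\newcommand{\rdd}{\mathbb{R}^{2d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tE}{\widetilde E}
\newcommand{\tF}{\widetilde F}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\ran}{ran}

\title[Time-frequency spaces beyond shift-invertibility]{Symplectic Analysis of Time-Frequency Spaces beyond Shift-Invertibility}
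\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all the metaplectic Wigner distributions $W_\cA$ that characterize a given modulation space $M^{p,q}_m(\rd)$, for all $0<p,q\leq\infty$ and all polynomially moderate weights. For $p\neq2$, the known sufficient conditions of shift-invertibility and triangularity are also necessary. For $p=2\neq q$ they are not: there is a further family of representations, not shift-invertible, which characterize $M^{2,q}$, and we describe it completely. The classification comes from a stronger result. For every symplectic matrix $\cA$ and all exponents $p,q,r,s$, we decide when the $L^{p,q}$-norm of $W_\cA(f,g)$ is bounded above, and when it is bounded below, by the $M^{r,s}$-norm of $f$. We also enlarge the window class up to the optimal exponent and treat Wiener amalgam spaces.
\end{abstract}

\maketitle

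\section{Introduction}

Feichtinger's modulation space $M^{p,q}_m(\rd)$ \cite{F} consists of the tempered distributions $f$ whose short-time Fourier transform (STFT) $V_gf$ lies in the weighted mixed norm space $L^{p,q}_m(\rdd)$. The STFT, the Wigner distribution and the Rihaczek distribution all belong to the family of \emph{metaplectic Wigner distributions} of Cordero and Rodino \cite{CR1,CR2},
\[
W_\cA(f,g)=\mu(\cA)(f\otimes\bar g),
\]
where $\mu(\cA)$ is a metaplectic operator associated with $\cA\in Sp(2d,\bR)$. A basic problem on these representations is to decide when, for a fixed window $g$,
\begin{equation}\label{problem}
f\in M^{p,q}_m(\rd)\quad\Longleftrightarrow\quad W_\cA(f,g)\in L^{p,q}_m(\rdd).
\end{equation}
Split $\cA=(A_{ij})_{i,j=1}^4$ into $d\times d$ blocks and set
\begin{equation}\label{EF}
\begin{aligned}
E&=\begin{pmatrix}A_{11}&A_{13}\\A_{21}&A_{23}\end{pmatrix},&
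F&=\begin{pmatrix}A_{31}&A_{33}\\A_{41}&A_{43}\end{pmatrix},\\
\tE&=\begin{pmatrix}A_{12}&-A_{14}\\A_{22}&-A_{24}\end{pmatrix},&
\tF&=\begin{pmatrix}A_{32}&-A_{34}\\A_{42}&-A_{44}\end{pmatrix}.
\end{aligned}
\end{equation}
One calls $W_\cA$ \emph{shift-invertible} if $\det E\neq0$.

Cordero and Giacchi \cite[Theorem 1.1]{CG1} proved \eqref{problem} for $1\leq p,q\leq\infty$, assuming that $W_\cA$ is shift-invertible, that $m\circ E\asymp m$, and that $A_{21}=0$ if $p\neq q$. In \cite{CG2} they reached $0<p,q\leq\infty$, by showing that a shift-invertible $W_\cA$ is a rescaled STFT up to a chirp. In the converse direction, Giacchi \cite[Theorem 1.6]{Gi} showed that shift-invertibility is necessary for the unweighted spaces $M^p$, $p\neq2$. The theorem of F\"uhr and Shafkulovska \cite{FS} shows that triangularity is necessary for the representations $V_g(\mu(S)f)$ when $p\ne q$ and $p,q\geq1$. These results are reviewed in the recent survey \cite{CCGR}. To our knowledge, the case of a singular $E$ with $p\neq q$ or with weights has remained open.

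Our first theorem solves the problem, and allows different weights on the two sides. Weights are polynomially moderate throughout. Section \ref{sec:mixed} gives the conventions, including what it means for a distribution to lie in $L^{p,q}_m$ when $\min\{p,q\}<1$.

\begin{theorem}\label{thmA}
Let $\cA\in Sp(2d,\bR)$, $0<p,q\leq\infty$, $g\in\cS(\rd)\setminus\{0\}$, and let $m,m_0$ be moderate weights. The following statements are equivalent.\\
(a) For $f\in\cS'(\rd)$, $f\in M^{p,q}_{m_0}$ if and only if $W_\cA(f,g)\in L^{p,q}_m$.\\
(b) $\norm{W_\cA(f,g)}_{L^{p,q}_m}\asymp\norm{f}_{M^{p,q}_{m_0}}$ for $f\in\cS(\rd)$.\\
(c) $m_0\asymp m\circ E$, and one of the following holds:
\begin{itemize}
\item[(c1)] $p=q=2$;
\item[(c2)] $p=q\neq2$ and $\det E\neq0$;
\item[(c3)] $p\neq q$, $p\neq2$, $\det E\neq0$ and $A_{21}=0$;
\item[(c4)] $p=2\neq q$, $A_{21}=0$, $\det A_{23}\neq0$ and $\ker A_{11}\cap\ker A_{31}=\{0\}$.
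\end{itemize}
In this case (b) holds for all $f\in\cS'(\rd)$.
\end{theorem}

We call $\cA$ \emph{$(p,q)$-admissible} if one of (c1)--(c4) holds. Condition (c4) allows $A_{11}$ to be singular. So shift-invertibility is \emph{not} necessary for mixed norms, and it can be dispensed with exactly when $p=2$. See Example \ref{ex:exceptional}.

Theorem \ref{thmA} follows from a sharp form of each of the two inequalities in (b), valid for every $\cA$. Let $X=\rd\times\{0\}$ and consider the chain of subspaces $\{0\}=Z_0\subseteq Z_1\subseteq Z_2\subseteq Z_3\subseteq Z_4=\rdd$, where
\begin{equation}\label{chain}
Z_3=\ker\begin{pmatrix}A_{21}&A_{23}\end{pmatrix},\qquad Z_2=\ker E,\qquad Z_1=Z_2\cap\ker\begin{pmatrix}A_{31}&A_{33}\end{pmatrix}.
\end{equation}
Given $0<p,q,r,s\leq\infty$, we attach two exponents to each $w\in\rdd\setminus\{0\}$:
\[
\sigma(w)=\begin{cases}r&\text{if }w\in X,\\ s&\text{otherwise,}\end{cases}
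\qquad
\tau(w)=\begin{cases}p&\text{if }w\in Z_3\setminus Z_1,\\ q&\text{otherwise.}\end{cases}
\]

\begin{theorem}\label{thmB}
Let $\cA\in Sp(2d,\bR)$, $0<p,q,r,s\leq\infty$, $g\in\cS(\rd)\setminus\{0\}$, and let $m$ be a moderate weight.\\
(i) The estimate $\norm{W_\cA(f,g)}_{L^{p,q}_m}\lesssim\norm{f}_{M^{r,s}_{m\circ E}}$ holds if and only if
\begin{equation}\tag{U}\label{U}
\frac1\sigma\geq\frac1\tau\ \text{ on }\rdd\setminus Z_2,\qquad
\frac1\sigma\geq\max\Big\{\frac12,1-\frac1\tau\Big\}\ \text{ on }Z_2\setminus\{0\}.
\end{equation}
(ii) The estimate $\norm{f}_{M^{r,s}_{m\circ E}}\lesssim\norm{W_\cA(f,g)}_{L^{p,q}_m}$ holds if and only if
\begin{equation}\tag{L}\label{L}
\frac1\sigma\leq\frac1\tau\ \text{ on }\rdd\setminus Z_2,\qquad
\frac1\sigma\leq\min\Big\{\frac12,1-\frac1\tau\Big\}\ \text{ on }Z_2\setminus\{0\}.
\end{equation}
Each estimate holds for all $f\in\cS'(\rd)$ as soon as it holds for all $f\in\cS(\rd)$.
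\end{theorem}

Conditions \eqref{U} and \eqref{L} are finite lists of inequalities, which say that the estimates can be tested one direction of phase space at a time. Special cases are the theorem of \cite{FS} and the sharp inclusions between modulation and Lebesgue spaces, see Section \ref{sec:examples}. The case $r=s=2$, $p=q$ is related to \cite[Proposition 3.1]{GNS}, where Lieb-type inequalities are shown to force shift-invertibility.

The last theorem concerns the window. In \cite{CG1}, windows in $M^1_v$ are allowed if $(v\otimes v)\circ\cA^{-1}\asymp v\otimes v$. We need no such hypothesis. Here $p'$ is the conjugate exponent, with $p'=\infty$ for $p\leq1$.

\begin{theorem}\label{thmC}
Let $\cA$ be $(p,q)$-admissible, let $m$ be $v$-moderate, and set $u=\min\{p,q,p',q'\}$. Then
\begin{equation}\label{bilinear}
\norm{W_\cA(f,g)}_{L^{p,q}_m}\lesssim\norm{f}_{M^{p,q}_{m\circ E}}\norm{g}_{M^u_{v\circ\tE}}.
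\end{equation}
For each non-zero $g\in M^u_{v\circ\tE}$, the left-hand side is an equivalent quasi-norm on $M^{p,q}_{m\circ E}$. If $p,q\geq1$, it is finite only for $f\in M^{p,q}_{m\circ E}$. For $m=v=1$, \eqref{bilinear} fails if $u$ is replaced by any larger exponent.
\end{theorem}

For the STFT and $p,q\geq1$, this window class is due to Toft \cite[Proposition 3.1]{T}; for the quasi-Banach range compare \cite{GaS,TPT}. Results on the STFT transfer to shift-invertible distributions by \cite{CG2}, so the main point of Theorem \ref{thmC} is that it covers every admissible matrix.

The proofs rest on a discrete model for $\norm{W_\cA(f,g)}_{L^{p,q}_m}$. We expand $f$ in a Gabor series on a lattice adapted to the chain \eqref{chain}. Time-frequency shifts along $\ker E$ modulate $W_\cA(f,g)$ without moving it, so these directions produce Fourier series, while the other directions produce ordinary sequence norms. Gabor discretization is classical \cite{Gr,GaS}, and the reduction of embeddings to inequalities for Fourier series appears, for instance, in \cite{GWYZ}. The model may be seen as a discrete counterpart of the reduction of $W_\cA$ to a partial STFT by Gr\"ochenig and Shafkulovska \cite{GS}, which we do not use.

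\textbf{Outline.} Section \ref{sec:prelim} fixes the notation and the tools. Section \ref{sec:main} builds the discrete model and proves the three theorems. Section \ref{sec:examples} is devoted to examples. The inequalities for sequences are proved in Appendix \ref{appA}, and a lemma on Gabor systems in Appendix \ref{appB}.

\section{Preliminaries}\label{sec:prelim}

\textbf{Notation.} The pairing $\la\cdot,\cdot\ra$ of $\cS'$ with $\cS$ is antilinear in the second entry. We write $\bT=\bR/\bZ$, with Haar measure of mass one, and $v_N(z)=(1+|z|)^N$. The symplectic form is $[(x,\xi),(y,\eta)]=x\cdot\eta-\xi\cdot y$. The symmetric time-frequency shifts are
\[
\rho(x,\xi)f(t)=e^{-\pi ix\cdot\xi}e^{2\pi i\xi\cdot t}f(t-x).
\]
They satisfy $\rho(z)^*=\rho(-z)$, and $\rho(z)\rho(w)$ is a unimodular multiple of $\rho(z+w)$.

\subsection{Weighted mixed norm spaces}\label{sec:mixed}
The letter $v$ denotes a positive, continuous, even, submultiplicative weight of polynomial growth. A positive continuous weight $m$ is \emph{$v$-moderate} if $m(z+w)\lesssim v(z)m(w)$, and \emph{moderate} if this holds for some such $v$. We set
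\[
\norm{U}_{L^{p,q}_m}=\big\lVert \xi\mapsto\norm{m(\cdot,\xi)U(\cdot,\xi)}_{L^p}\big\rVert_{L^q}.
\]
With $u_0=\min\{1,p,q\}$, the $u_0$-th power of this quasi-norm is subadditive. Hence
\begin{equation}\label{translates}
\Big\lVert\sum_j|b_j|\,|U(\cdot-z_j)|\Big\rVert_{L^{p,q}_m}\lesssim\Big(\sum_j|b_j|^{u_0}v(z_j)^{u_0}\Big)^{1/u_0}\norm{U}_{L^{p,q}_m}.
\end{equation}

A tempered distribution $U$ is \emph{regular} if it is a function in $L^1_{v_{-N}}$ for some $N$. We put $\norm{U}_{L^{p,q}_m}=\infty$ if $U$ is not regular. For $p,q\geq1$ this is no restriction, since every function in $L^{p,q}_m$ is regular.

In an iterated norm, the rightmost norm is computed first. Minkowski's inequality reads $\norm{U}_{L^b_yL^a_x}\leq\norm{U}_{L^a_xL^b_y}$ for $0<a\leq b\leq\infty$. In words, moving the smaller exponent inside decreases the norm.

\subsection{Time-frequency analysis tools}
The STFT is $V_gf(x,\xi)=e^{-\pi ix\cdot\xi}\la f,\rho(x,\xi)g\ra$. We set $\norm{f}_{M^{p,q}_m}=\norm{V_\varphi f}_{L^{p,q}_m}$, with $\varphi(t)=2^{d/4}e^{-\pi t^2}$, and $M^p_m=M^{p,p}_m$. These spaces increase with $p$ and $q$, see \cite{Gr,GaS}.

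For a lattice $\Lambda\subset\rdd$ of covolume $|\Lambda|$, let $\Lambda^\circ=\{\mu:[\mu,\Lambda]\subseteq\bZ\}$. Janssen's formula \cite{J,FL} states that, for $f,g,h\in M^1$,
\begin{equation}\label{janssen}
\sum_{\lambda\in\Lambda}\la f,\rho(\lambda)h\ra\rho(\lambda)g=|\Lambda|^{-1}\sum_{\mu\in\Lambda^\circ}\la g,\rho(\mu)h\ra\rho(\mu)f.
\end{equation}
The next lemma is standard. Since we need it for general lattices, a proof is given in Appendix \ref{appB}.

\begin{lemma}\label{gabor}
Let $\Lambda\subset\rdd$ be a lattice and $g\in\cS\setminus\{0\}$.\\
(i) For large $R$ there is $\gamma\in\cS$ with $\la\gamma,\rho(\lambda)g\ra=\delta_{\lambda,0}$ for $\lambda\in R\Lambda$.\\
(ii) For small $\varepsilon>0$ there is $\gamma\in\cS$ such that $f=\sum_{\lambda\in\varepsilon\Lambda}\la f,\rho(\lambda)\gamma\ra\rho(\lambda)g$ for all $f\in\cS'$. The series converges in $\cS'$, and in $\cS$ if $f\in\cS$.
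\end{lemma}

\subsection{Metaplectic Wigner distributions}
The operator $\mu(\cA)$ is unitary on $L^2(\rdd)$, is an automorphism of $\cS$ and of $\cS'$, and satisfies $\mu(\cA)\rho(z)=\rho(\cA z)\mu(\cA)$. Constant phase factors play no role below. For $w=(y,\eta)$ and $\tilde w=(\tilde y,\tilde\eta)$ we have $\rho(w)f\otimes\overline{\rho(\tilde w)g}=\rho(y,\tilde y,\eta,-\tilde\eta)(f\otimes\bar g)$. Therefore
\begin{equation}\label{cov}
W_\cA(\rho(w)f,\rho(\tilde w)g)=\rho(Ew+\tE\tilde w,Fw+\tF\tilde w)W_\cA(f,g),\qquad f,g\in\cS'.
\end{equation}
Unitarity gives Moyal's identity
\begin{equation}\label{moyal}
\la W_\cA(f,g),W_\cA(h,\gamma)\ra=\la f,h\ra\overline{\la g,\gamma\ra},\qquad f,g\in\cS',\ h,\gamma\in\cS.
\end{equation}

We write $Ew=(E_1w,E_2w)$ and $Fw=(F_1w,F_2w)$, with components in $\rd$. Thus $Z_3=\ker E_2$, $Z_2=Z_3\cap\ker E_1$ and $Z_1=Z_2\cap\ker F_1$.

\begin{lemma}\label{algebra}
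(i) $F$ is injective on $Z_2$, and $(FZ_2)^\perp=\ran\tE$.\\
(ii) For every $w_1\in Z_1\setminus\{0\}$ there is $w\notin Z_3$ such that exactly one of $w_1,w$ lies in $X$.
\end{lemma}
\begin{proof}
Since $\cA$ is symplectic, the map $w\mapsto(Ew,Fw)$ is injective and preserves the symplectic form. Its range is the symplectic orthogonal of the range of $w\mapsto(\tE w,\tF w)$.

(i) Injectivity on $Z_2$ is now clear. A vector $\zeta$ is orthogonal to $\ran\tE$ if and only if $(0,\zeta)$ is symplectically orthogonal to all $(\tE w,\tF w)$. This means that $(0,\zeta)=(Ew,Fw)$ for some $w$, that is, $\zeta\in FZ_2$.

(ii) For all $w$ we have $[w_1,w]=-Fw_1\cdot Ew=-F_2w_1\cdot E_2w$. So $[w_1,\cdot]$ vanishes on $Z_3$, and in particular $Z_3\neq\rdd$. If $w_1\in X$, take $w$ outside the two proper subspaces $X$ and $Z_3$. If $w_1\notin X$, there is $w\in X$ with $[w_1,w]\neq0$, because $X$ is Lagrangian. Then $w\notin Z_3$.
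\end{proof}

\section{Metaplectic Wigner distributions and modulation spaces}\label{sec:main}

Up to Section \ref{sec:windows} we fix $\cA$ and $g\in\cS$ with $\norm{g}_2=1$, and write $Wf=W_\cA(f,g)$.

\subsection{A discrete model}
A basis of $\rdd$, and the lattice it generates, are called \emph{adapted} if each of $X,Z_1,Z_2,Z_3$ is spanned by some of the basis vectors. Adapted bases exist. Indeed, for $j=1,\dots,4$, choose a basis of a complement of $X\cap Z_{j-1}$ in $X\cap Z_j$. These vectors are independent modulo $Z_{j-1}$, so they can be completed to a basis of $Z_j$ modulo $Z_{j-1}$. Dilates of adapted lattices are adapted.

Let $\Lambda$ be adapted, and let $\Lambda_j$ be generated by the basis vectors in $Z_j\setminus Z_{j-1}$. Each $\lambda\in\Lambda$ decomposes as
\[
\lambda=\kappa+\nu,\qquad \kappa=\lambda_1+\lambda_2,\qquad\nu=\lambda_3+\lambda_4,\qquad\lambda_j\in\Lambda_j.
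\]
We identify $\Lambda_1\oplus\Lambda_2$ with $\bZ^k$, $k=\dim Z_2$, and denote by $\theta=(\theta_1,\theta_2)\in\bT^k$ the variable dual to $(\lambda_1,\lambda_2)$. If some $\Lambda_j$ is trivial, the corresponding variable and norm are omitted.

\begin{definition}
A sequence $c=(c_\lambda)_{\lambda\in\Lambda}$ is \emph{regular} if, for each $\nu$, the numbers $(c_{\kappa+\nu})_\kappa$ are the Fourier coefficients of a function $P_\nu\in L^1(\bT^k)$, and $\norm{P_\nu}_1$ grows at most polynomially in $\nu$. We then set
\[
\norm{c}_Y=\norm{P}_{\ell^q_4L^q_1\ell^p_3L^p_2},
\]
where the subscripts refer to the variables $\lambda_4,\theta_1,\lambda_3,\theta_2$. If $c$ is not regular, $\norm{c}_Y=\infty$.

The quasi-norm $\norm{c}_{\ell^{r,s}}$ is the $\ell^r$-norm in the coordinates along the basis vectors in $X$, followed by the $\ell^s$-norm in the other coordinates. Finally, $\norm{c}_{Y_m}=\norm{(m(E\lambda)c_\lambda)}_Y$ and $\norm{c}_{\ell^{r,s}_{m_0}}=\norm{(m_0(\lambda)c_\lambda)}_{\ell^{r,s}}$.
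\end{definition}

Since $E\lambda=E\nu$, the weight in $Y_m$ just multiplies $P_\nu$ by $m(E\nu)$. Note also that $|E\nu|\asymp|\nu|$.

Define $\Theta:\rdd\to\bR^k$ by $\kappa\cdot\Theta z=F\kappa\cdot z$, where on the left $\kappa$ is seen in $\bZ^k$. On $Z_1$, the map $F_1$ vanishes and $F_2$ is injective. On the span of $\Lambda_2$, the map $F_1$ is injective. Hence
\begin{equation}\label{theta}
\Theta(x,\xi)=(\Theta_1\xi,\ \Theta_2x+\Theta_3\xi),\qquad\text{with $\Theta_1,\Theta_2$ surjective.}
\end{equation}
By Lemma \ref{algebra} (i), $\ker\Theta=\ran\tE$.

\begin{lemma}\label{cubes}
Let $Q=[-\varrho,\varrho]^{2d}$, with $\varrho\geq1$ fixed and large enough. For measurable functions $P_\nu$ on $\bT^k$, and uniformly in $a\in\rdd$,
\[
\Big\lVert\sum_\nu|P_\nu(\Theta z)|\,\mathbf 1_Q(z-a-E\nu)\Big\rVert_{L^{p,q}}\asymp\norm{P}_{\ell^q_4L^q_1\ell^p_3L^p_2}.
\]
\end{lemma}
\begin{proof}
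Both norms are translation invariant, so we may take $a=0$. Let $I=[-\varrho,\varrho]^d$. Suppose that $T:\rd\to\bR^l$ is linear and onto. If $\varrho$ is large, the image of Lebesgue measure on $I$ under $x\mapsto Tx+b\bmod\bZ^l$ has a density bounded above and below by positive constants independent of $b$. Therefore
\begin{equation}\label{push}
\norm{h(T\cdot+b)}_{L^t(x_0+I)}\asymp\norm{h}_{L^t(\bT^l)},\qquad0<t\leq\infty,
\end{equation}
uniformly in $h$, $b$ and $x_0$.

We have $E\nu=(E_1\lambda_3+E_1\lambda_4,E_2\lambda_4)$. The map $E_2$ is injective on the span of $\Lambda_4$, and $E_1$ is injective on the span of $\Lambda_3$. So the cubes $E_2\lambda_4+I$ have bounded overlap. For fixed $\lambda_4$, the same is true of the cubes $E_1\nu+I$, with a bound independent of $\lambda_4$. By \eqref{theta} and \eqref{push} with $T=\Theta_2$, the $L^p$-norm in $x$ of the sum is comparable to
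\[
\sum_{\lambda_4}\mathbf 1_I(\xi-E_2\lambda_4)\,\norm{P_{\,\cdot\,+\lambda_4}(\Theta_1\xi,\cdot)}_{\ell^p_3L^p_2}.
\]
Now take the $L^q$-norm in $\xi$, using bounded overlap and \eqref{push} with $T=\Theta_1$.
\end{proof}

For $\gamma\in\cS$ set $\gamma_\lambda=\rho(\kappa)\rho(\nu)\gamma$. Define $C_\gamma f=(\la f,\gamma_\lambda\ra)_\lambda$ for $f\in\cS'$, and $D_\gamma c=\sum_\lambda c_\lambda\gamma_\lambda\in\cS'$ for polynomially bounded $c$.

\begin{proposition}\label{model}
For every adapted lattice, $\gamma\in\cS$, $0<p,q\leq\infty$ and moderate $m$,
\[
\norm{WD_\gamma c}_{L^{p,q}_m}\lesssim\norm{c}_{Y_m},\qquad\norm{C_\gamma f}_{Y_m}\lesssim\norm{Wf}_{L^{p,q}_m}.
\]
\end{proposition}
\begin{proof}
Let $G=W\gamma\in\cS(\rdd)$ and $G_\nu=W(\rho(\nu)\gamma)$. Since $E\kappa=0$, \eqref{cov} gives
\begin{equation}\label{atoms}
W\gamma_\lambda(z)=e^{2\pi i\kappa\cdot\Theta z}G_\nu(z),\qquad|G_\nu(z)|=|G(z-E\nu)|.
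\end{equation}
Below, $N$ is a large number.

\emph{Step 1: synthesis.} Let $c$ be regular. Summing first in $\kappa$, we obtain
\[
WD_\gamma c(z)=\sum_\nu P_\nu(\Theta z)G_\nu(z).
\]
The series converges absolutely in some $L^1_{v_{-M}}$, because $\norm{P_\nu}_1$ grows polynomially. So $WD_\gamma c$ is regular. Since $m(z)\lesssim m(E\nu)v(z-E\nu)$ and $G$ decays rapidly,
\[
m(z)|WD_\gamma c(z)|\lesssim\sum_{a\in\bZ^{2d}}v_{-N}(a)\sum_\nu m(E\nu)|P_\nu(\Theta z)|\mathbf 1_Q(z-a-E\nu).
\]
The first estimate follows from Lemma \ref{cubes} and the $u_0$-triangle inequality.

\emph{Step 2: averages along $\ker\Theta$.} Let $U=Wf$ be regular. Consider the closed subgroup $\Sigma=\Theta^{-1}(\bZ^k)$ of $\rdd$, with a Haar measure $dy$, and set
\[
U^*(z)=\int_\Sigma|U(z+y)|v_{-N}(y)\,dy.
\]
We claim that
\begin{equation}\label{star}
\norm{U^*}_{L^{p,q}_m}\lesssim\norm{U}_{L^{p,q}_m}.
\end{equation}
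By Lemma \ref{gabor} (ii) there is a lattice $\Gamma$ such that $\rho(w)g=\sum_{\mu\in\Gamma}a_\mu(w)\rho(\mu)g$. The coefficients decay rapidly in $\mu$, uniformly for $w$ in a compact set. By \eqref{cov},
\[
\rho(\tE w,\tF w)U=\sum_{\mu\in\Gamma}\overline{a_\mu(w)}\rho(\tE\mu,\tF\mu)U.
\]
As $U$ is regular, this series converges absolutely in some $L^1_{v_{-M}}$, hence almost everywhere. Thus, for each $w$ in the compact set and almost every $z$,
\[
|U(z-\tE w)|\lesssim U^\sharp(z):=\sum_{\mu\in\Gamma}v_{-N}(\mu)|U(z-\tE\mu)|.
\]
Recall that $\ran\tE=\ker\Theta$. By Fubini's theorem, $\int_K|U(z+y)|\,dy\lesssim U^\sharp(z)$ a.e., for any fixed compact set $K\subset\ker\Theta$. Since $\Sigma$ is the direct sum of $\ker\Theta$ and a discrete group of rank $k$, we can write $\Sigma=\Gamma_1+K$ with such a $K$ and a lattice $\Gamma_1\subset\rdd$. Therefore
\[
U^*(z)\lesssim\sum_{j\in\Gamma_1}v_{-N}(j)U^\sharp(z+j)\quad\text{a.e.},
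\]
and \eqref{star} follows from \eqref{translates}.

\emph{Step 3: analysis.} By \eqref{moyal} and \eqref{atoms},
\[
\la f,\gamma_\lambda\ra=\int_{\rdd}U(z)\overline{G_\nu(z)}e^{-2\pi i\kappa\cdot\Theta z}\,dz.
\]
The map $\Theta$ identifies $\rdd/\Sigma$ with $\bT^k$. With a suitable normalization of $dy$, these numbers are the Fourier coefficients of the periodization
\[
P_\nu(\Theta z)=\int_\Sigma(U\overline{G_\nu})(z+y)\,dy.
\]
Since $\norm{P_\nu}_1\leq\norm{UG_\nu}_1$ grows polynomially, $C_\gamma f$ is regular. For a.e.\ $z\in E\nu+Q$ we have $|P_\nu(\Theta z)|\lesssim U^*(z)$ and $m(E\nu)\asymp m(z)$. The cubes $E\nu+Q$ have bounded overlap, so
\[
\sum_\nu m(E\nu)|P_\nu(\Theta z)|\mathbf 1_Q(z-E\nu)\lesssim m(z)U^*(z).
\]
Lemma \ref{cubes} and \eqref{star} conclude the proof.
\end{proof}

The STFT is a metaplectic Wigner distribution with $E$ equal to the identity, so its chain has $Z_1=Z_2=\{0\}$ and $Z_3=X$. Proposition \ref{model} therefore contains the classical bounds
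\begin{equation}\label{classical}
\norm{D_\gamma c}_{M^{r,s}_{m_0}}\lesssim\norm{c}_{\ell^{r,s}_{m_0}},\qquad\norm{C_\gamma f}_{\ell^{r,s}_{m_0}}\lesssim\norm{f}_{M^{r,s}_{m_0}}
\end{equation}
on the same lattice. The unimodular factors distinguishing $\gamma_\lambda$ from $\rho(\lambda)\gamma$ do not affect these bounds.

\begin{corollary}\label{transfer}
Let $m,m_0$ be moderate and $0<p,q,r,s\leq\infty$.\\
(i) There are an adapted lattice and $\gamma\in\cS$ such that, for all $f\in\cS'$,
\[
\norm{Wf}_{L^{p,q}_m}\asymp\norm{C_\gamma f}_{Y_m},\qquad\norm{f}_{M^{r,s}_{m_0}}\asymp\norm{C_\gamma f}_{\ell^{r,s}_{m_0}}.
\]
(ii) There are an adapted lattice and $\gamma\in\cS$ such that, for all polynomially bounded $c$,
\[
\norm{WD_\gamma c}_{L^{p,q}_m}\asymp\norm{c}_{Y_m},\qquad\norm{D_\gamma c}_{M^{r,s}_{m_0}}\asymp\norm{c}_{\ell^{r,s}_{m_0}}.
\]
\end{corollary}
\begin{proof}
Apply Lemma \ref{gabor} to $\varphi$. On a small dilate of an adapted lattice we get $\gamma$ with $D_\varphi C_\gamma f=f$. On a large dilate we get $\gamma$ with $C_\varphi D_\gamma c=c$. Now use Proposition \ref{model} and \eqref{classical}.
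\end{proof}

Part (i) identifies the space defined by an arbitrary $W_\cA$, and shows that it does not depend on the Schwartz window.

\subsection{Sharp estimates and the characterization of modulation spaces}

\begin{proof}[Proof of Theorem \ref{thmB}]
Take $m_0=m\circ E$. Multiplication by $m(E\lambda)$ maps $Y_m$ isometrically onto $Y$, and $\ell^{r,s}_{m_0}$ isometrically onto $\ell^{r,s}$. If \eqref{U} holds, Theorem \ref{thmseq} and Corollary \ref{transfer} (i) give the estimate in (i) for all $f\in\cS'$.

Conversely, assume this estimate on $\cS$. Apply it to $f=D_\gamma c$, with $c$ finitely supported. Corollary \ref{transfer} (ii) gives $\norm{c}_Y\lesssim\norm{c}_{\ell^{r,s}}$ for all finite sequences, and Theorem \ref{thmseq} gives \eqref{U}. Part (ii) is proved in the same way.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $(r,s)=(p,q)$.

\emph{Step 1: \eqref{U} and \eqref{L} both hold if and only if $\cA$ is $(p,q)$-admissible.} Together, the two conditions say that
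\begin{equation}\label{both}
\sigma=\tau\ \text{ on }\rdd\setminus\{0\},\qquad\tau=2\ \text{ on }Z_2\setminus\{0\}.
\end{equation}
If $p=q$, this means that $p=2$ or $Z_2=\{0\}$, which gives (c1) and (c2).

Let $p\neq q$. Then $\sigma=\tau$ means $Z_3\setminus Z_1=X\setminus\{0\}$. A non-empty set $Z_3\setminus Z_1$ spans $Z_3$, so this is equivalent to $Z_3=X$ and $Z_1=\{0\}$. In that case $\tau=p$ on $Z_2\setminus\{0\}$, and the second part of \eqref{both} means that $p=2$ or $Z_2=\{0\}$. Now $Z_3=X$ if and only if $A_{21}=0$ and $\det A_{23}\neq0$, and then
\[
Z_2=\ker A_{11}\times\{0\},\qquad Z_1=(\ker A_{11}\cap\ker A_{31})\times\{0\}.
\]
This gives (c3) and (c4).

By Theorem \ref{thmB}, it follows that (c) implies (b) for all $f\in\cS'$, and hence (a).

\emph{Step 2: each of (a) and (b) implies (c).} We work on the lattice of Corollary \ref{transfer} (ii). It suffices to show that
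\begin{equation}\label{seqeq}
\norm{c}_{Y_m}\asymp\norm{c}_{\ell^{p,q}_{m_0}}\quad\text{for finite sequences }c.
\end{equation}
Indeed, unit sequences then give $m_0\asymp m\circ E$ on $\Lambda$, hence on $\rdd$ by moderateness. The weights can then be removed from \eqref{seqeq}, and Theorem \ref{thmseq} gives \eqref{U} and \eqref{L}.

Under (b), \eqref{seqeq} is immediate from Corollary \ref{transfer} (ii). Under (a), the same corollary gives $Y_m=\ell^{p,q}_{m_0}$ as sets. Before applying the closed graph theorem we must check that $Y_m$ is complete, which is not clear if $\min\{p,q\}<1$.

Let $\lambda\in\Lambda\cap Z_2$, $\lambda\neq0$, and let $c$ be supported on $\bZ\lambda$, with $a_j=c_{j\lambda}$. Then $c$ is regular exactly when $a$ is the sequence of Fourier coefficients of some $h\in L^1(\bT)$, and in that case $P_0(\theta)=h(\lambda\cdot\theta)$. As in \eqref{line} below, the equality of sets yields
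\[
\{a:(m_0(j\lambda)a_j)\in\ell^{\sigma(\lambda)}\}=\{\hat h:h\in L^t(\bT)\},\qquad t=\max\{1,\tau(\lambda)\}.
\]
Both sides are quasi-Banach spaces with continuous coordinates, so their quasi-norms are equivalent. Unit sequences give $m_0(j\lambda)\asymp1$, and Lemma \ref{tests} then gives $t=2$. Hence $\tau(\lambda)=2$.

Thus $q=2$ if $\Lambda_1\neq\{0\}$, and $p=2$ if $\Lambda_2\neq\{0\}$. Consequently $\sup_\nu\norm{P_\nu}_{L^2(\bT^k)}\leq\norm{P}_{\ell^q_4L^q_1\ell^p_3L^p_2}$. So $Y$ is isometric to the whole space $\ell^q_4L^q_1\ell^p_3L^p_2$, and its coordinates are continuous. It follows that $Y_m$ is complete, and the closed graph theorem gives \eqref{seqeq}.
\end{proof}

Wiener amalgam spaces correspond to the opposite order of integration. Write
\[
\norm{U}_{*}=\big\lVert x\mapsto\norm{U(x,\cdot)}_{L^p}\big\rVert_{L^q}.
\]
For $m_0(x,\xi)=m_2(x)m_1(\xi)$, the quantity $\norm{m_0V_\varphi f}_*$ is the quasi-norm of $W(\cF L^p_{m_1},L^q_{m_2})$.

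\begin{corollary}
We have $\norm{mW_\cA(f,g)}_*\asymp\norm{m_0V_\varphi f}_*$ if and only if condition (c) of Theorem \ref{thmA} holds with the blocks $A_{11},A_{21},A_{23},A_{31}$ in (c3), (c4) replaced by $A_{23},A_{13},A_{11},A_{43}$, respectively.
\end{corollary}
\begin{proof}
Apply Theorem \ref{thmA} to the metaplectic Wigner distribution $(h,g)\mapsto W_\cA(\cF^{-1}h,g)(\xi,x)$, with $h=\hat f$. Since $\cF^{-1}\rho(y,\eta)=\rho(-\eta,y)\cF^{-1}$, its matrix $E$ is
$\left(\begin{smallmatrix}A_{23}&-A_{21}\\A_{13}&-A_{11}\end{smallmatrix}\right)$
and its $(3,1)$ block is $A_{43}$. As $|V_\varphi f(x,\xi)|=|V_\varphi\hat f(\xi,-x)|$, the weights to be used are $m(\xi,x)$ and $m_0(-\eta,y)$. The condition on them is again $m_0\asymp m\circ E$.
\end{proof}

\subsection{The window class}\label{sec:windows}

\begin{proof}[Proof of Theorem \ref{thmC}]
Write $\tilde v=v\circ\tE$ and $N_h(f)=\norm{W_\cA(f,h)}_{L^{p,q}_m}$. By Theorem \ref{thmA}, $N_\gamma(f)\asymp\norm{f}_{M^{p,q}_{m\circ E}}$ for each $\gamma\in\cS\setminus\{0\}$.

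\emph{Step 1: \eqref{bilinear} for $u\leq1$.} Here $u=\min\{1,p,q\}$. By Lemma \ref{gabor} and \eqref{classical}, $g=\sum_{\mu\in\varepsilon\bZ^{2d}}b_\mu\rho(\mu)\varphi$ with $\norm{b}_{\ell^u_{\tilde v}}\lesssim\norm{g}_{M^u_{\tilde v}}$. Hence
\[
W_\cA(f,g)=\sum_\mu\overline{b_\mu}\rho(\tE\mu,\tF\mu)W_\cA(f,\varphi)\quad\text{in }\cS'.
\]
Let $p_1=\max\{p,1\}$ and $q_1=\max\{q,1\}$. Then $\cA$ is $(p_1,q_1)$-admissible and $f\in M^{p_1,q_1}_{m\circ E}$. So the series converges absolutely in $L^{p_1,q_1}_m$, and the identity holds almost everywhere. Now apply \eqref{translates}.

\emph{Step 2: \eqref{bilinear} for $u=2$.} Here $p=q=2$. Let $\Phi=W_\cA(\varphi,\varphi)$. Plancherel's theorem and the moderateness of $m$ give
\[
\norm{U}^2_{L^2_m}\asymp\iint|V_\Phi U(z,\zeta)|^2m(z)^2\,dz\,d\zeta.
\]
For $U=W_\cA(f,g)$, change variables and use \eqref{cov} and \eqref{moyal}:
\begin{align*}
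\norm{W_\cA(f,g)}_{L^2_m}^2&\asymp\iint|V_\varphi f(w)|^2|V_\varphi g(\tilde w)|^2m(Ew+\tE\tilde w)^2\,dw\,d\tilde w\\
&\lesssim\norm{f}^2_{M^2_{m\circ E}}\norm{g}^2_{M^2_{\tilde v}}.
\end{align*}

\emph{Step 3: \eqref{bilinear} for $1<u<2$.} On finite sequences indexed by $\varepsilon\bZ^{2d}$, consider the bilinear map
\[
T(c,b)=m\cdot W_\cA\Big(\sum_\lambda\frac{c_\lambda}{m(E\lambda)}\rho(\lambda)\varphi,\ \sum_\mu\frac{\overline{b_\mu}}{\tilde v(\mu)}\rho(\mu)\varphi\Big).
\]
Let $\vartheta=2/u'$, and define $p_0,q_0$ by
\[
\frac1p=\frac{1-\vartheta}{p_0}+\frac\vartheta2,\qquad\frac1q=\frac{1-\vartheta}{q_0}+\frac\vartheta2.
\]
Since $u\leq p,q\leq u'$, we have $1\leq p_0,q_0\leq\infty$. Moreover, $p_0=2$ if and only if $p=2$, and $p_0=q_0$ if and only if $p=q$. So $\cA$ is $(p_0,q_0)$-admissible.

By \eqref{classical}, the argument of Step 1 shows that $T:\ell^{p_0,q_0}\times\ell^1\to L^{p_0,q_0}$ is bounded, and Step 2 shows that $T:\ell^2\times\ell^2\to L^2$ is bounded. Bilinear complex interpolation of mixed norm spaces \cite{BP,BL} gives $T:\ell^{p,q}\times\ell^u\to L^{p,q}$. These exponents are finite, so finite sequences are dense. Expanding $f$ and $g$ by Lemma \ref{gabor} and using \eqref{classical}, we obtain \eqref{bilinear}.

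\emph{Step 4: the lower bound.} Choose $\gamma\in\cS$ with $\la g,\gamma\ra=1$. Let first $p,q\geq1$. The inversion formula for the STFT gives $\gamma=\int\la\gamma,\rho(w)\gamma\ra\rho(w)g\,dw$ in $\cS'$. By \eqref{cov} and Minkowski's integral inequality, for every $f\in\cS'$,
\[
N_\gamma(f)\lesssim N_g(f)\int|V_\gamma\gamma(w)|\tilde v(w)\,dw.
\]

Let now $u<1$ and $f\in M^{p,q}_{m\circ E}$. For a positive integer $R$, \eqref{janssen} gives
\[
\gamma=R^{-2d}\sum_{\lambda\in R^{-1}\bZ^{2d}}\la\gamma,\rho(\lambda)\gamma\ra\rho(\lambda)g-\sum_{\mu\in R\bZ^{2d}\setminus\{0\}}\la g,\rho(\mu)\gamma\ra\rho(\mu)\gamma.
\]
Apply $W_\cA(f,\cdot)$. As in Step 1, both series converge absolutely in $L^{p_1,q_1}_m$. So \eqref{translates} yields
\[
N_\gamma(f)^u\leq C_RN_g(f)^u+CN_\gamma(f)^u\sum_{\mu\in R\bZ^{2d}\setminus\{0\}}|V_\gamma g(\mu)|^u\tilde v(\mu)^u,
\]
with $C$ independent of $R$. By \eqref{classical}, the last sum is a tail of a convergent series, and tends to zero as $R\to\infty$. Since $N_\gamma(f)<\infty$, the last term can be absorbed for large $R$.

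\emph{Step 5: optimality.} Let $m=v=1$. If $W_\cA$ is shift-invertible, \cite[Corollary 4.4]{CG2} gives $S\in Sp(d,\bR)$ such that $|W_\cA(f,g)(z)|$ is a constant multiple of $|V_{\mu(S)g}f(E^{-1}z)|$. In cases (c2) and (c3) we deduce that
\[
\norm{W_\cA(f,g)}_{L^{p,q}}=C\norm{V_{\mu(S)g}f}_{L^{p,q}}.
\]
The same identity holds in case (c1) by \eqref{moyal}, and in case (c4) by Example \ref{ex:exceptional} (ii). Since $\mu(S)$ is an automorphism of every $M^{u_1}$, it is enough to treat the STFT.

Suppose that $\norm{V_gf}_{L^{p,q}}\lesssim\norm{f}_{M^{p,q}}\norm{g}_{M^{u_1}}$. For $\varphi_t=t^{d/4}\varphi(\sqrt t\,\cdot)$, Gaussian integration gives
\[
\norm{V_{\varphi_t}\varphi_t}_{L^{p,q}}\asymp t^{\frac d2(\frac1q-\frac1p)},\qquad
\norm{\varphi_t}_{M^{p,q}}\asymp\begin{cases}t^{\frac d2(\frac12-\frac1p)},&t\leq1,\\ t^{\frac d2(\frac1q-\frac12)},&t\geq1.\end{cases}
\]
Let $t\to0$ and $t\to\infty$. The choice $f=g=\varphi_t$ gives $u_1\leq q'$ and $u_1\leq p'$. The choice $f=\varphi$, $g=\varphi_t$ gives $u_1\leq p$ and $u_1\leq q$.
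\end{proof}

For $\min\{p,q\}<1$ and windows outside $\cS$, Step 4 uses that $f\in M^{p,q}_{m\circ E}$. In that case we do not claim that the finiteness of $N_g(f)$ alone implies this membership.

\section{Examples}\label{sec:examples}

\begin{example}[The exceptional family]\label{ex:exceptional}
(i) Consider
\[
W_\cA(f,g)(x,\xi)=\hat f(x)\overline{\hat g(x-\xi)}=\cF(f\otimes\bar g)(x,\xi-x).
\]
Here $E(y,\eta)=(\eta,\eta)$ and $F(y,\eta)=(-y,0)$. So $E$ has rank $d$, and (c4) holds. Thus $W_\cA$ is not shift-invertible, yet it characterizes $M^{2,q}$ for every $q$. This can also be checked directly, since $\norm{W_\cA(f,g)(\cdot,\xi)}_2=\norm{V_gf(\cdot,\xi)}_2$ by Plancherel's theorem. It is the classical description of $\cF M^{2,q}$ as an amalgam space with local component $L^2$.

(ii) Every matrix in (c4) arises in a similar way. The vectors $\cA(y,0,0,0)=(A_{11}y,0,A_{31}y,A_{41}y)$ are mutually symplectically orthogonal. By the kernel condition, $y\mapsto(A_{11}y,A_{31}y)$ is therefore an isomorphism onto a Lagrangian subspace of $\rdd$. Choose $S\in Sp(d,\bR)$ with $S(A_{11}y,A_{31}y)=(y,0)$, and let $\mu(S)$ act on $W_\cA(f,g)$ in the variable $x$ only. This preserves the $L^{2,q}$-norm and the blocks $A_{21},A_{23}$, and it turns $A_{11}$ into the identity. The resulting distribution is shift-invertible, with an upper triangular $E$.

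(iii) The kernel condition cannot be dropped. For $W_\cA(f,g)(x,\xi)=\overline{g(x)}\hat f(\xi)$ we have $A_{21}=0$ and $\det A_{23}\neq0$, but $A_{11}=A_{31}=0$. This representation defines $\cF L^q$.
\end{example}

\begin{example}[Metaplectic operators]
Let $S=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)\in Sp(d,\bR)$ and $W_\cA(f,g)=V_g(\mu(S)f)$. Then $E=S$, $Z_2=\{0\}$, $\dim Z_3=d$ and $X\cap Z_3=\ker C\times\{0\}$. The pair $(\sigma,\tau)$ always takes the value $(s,q)$. It takes the value $(r,p)$ if $C$ is singular, and the values $(r,q)$ and $(s,p)$ if $C\neq0$. By Theorem \ref{thmB}, $\mu(S):M^{r,s}_{m\circ S}\to M^{p,q}_m$ is bounded if and only if
\[
\begin{cases}
r\leq p\text{ and }s\leq q&\text{when }C=0,\\
r\leq q\text{ and }s\leq\min\{p,q\}&\text{when }\det C\neq0,\\
\max\{r,s\}\leq\min\{p,q\}&\text{otherwise.}
\end{cases}
\]
For $(r,s)=(p,q)\in[1,\infty]^2$ and $m=1$, this is the criterion of \cite{FS}.
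\end{example}

\begin{example}[The Rihaczek distribution]
Let $W_\cA(f,g)(x,\xi)=f(x)\overline{\hat g(\xi)}e^{-2\pi ix\cdot\xi}$. Then $Z_1=\{0\}$, $Z_2=\{0\}\times\rd$ and $Z_3=\rdd$, so $\tau\equiv p$. Theorem \ref{thmB} says that $M^{r,s}\hookrightarrow L^p$ if and only if $r\leq p$ and $s\leq\min\{p,p'\}$. It also says that $\norm{f}_{M^{r,s}}\lesssim\norm{f}_p$ if and only if $p\geq1$, $r\geq p$ and $s\geq\max\{p,p'\}$. These are the known sharp inclusions, cf.\ \cite{KS}.
\end{example}

\appendix

\section{Inequalities for sequences}\label{appA}

For a finite sequence $a=(a_j)_{j\in\bZ}$, let $h_a(\theta)=\sum_ja_je^{2\pi ij\theta}$. The following lemma is classical.

\begin{lemma}\label{tests}
Let $0<\alpha,t\leq\infty$. If $\norm{h_a}_{L^t(\bT)}\lesssim\norm{a}_{\ell^\alpha}$ for all finite $a$, then $1/\alpha\geq\max\{1/2,1-1/t\}$. If the reverse estimate holds, then $1/\alpha\leq\min\{1/2,1-1/t\}$.
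\end{lemma}
\begin{proof}
For $N=2^n$, the Rudin--Shapiro polynomials \cite{R} have $N$ coefficients equal to $\pm1$, the others being zero, and satisfy $\norm{h_a}_\infty\lesssim N^{1/2}=\norm{h_a}_2$. By H\"older's inequality, $\norm{h_a}_t\asymp N^{1/2}$ for every $t$, while $\norm{a}_{\ell^\alpha}=N^{1/\alpha}$.

Next let $a_j=\phi(j/N)$, where $\phi\geq0$ is a non-zero smooth function with compact support. Then $\norm{a}_{\ell^\alpha}\asymp N^{1/\alpha}$. Poisson summation gives $|h_a(\theta)|\lesssim N(1+N|\theta|)^{-M}$ for $|\theta|\leq1/2$ and every $M$. Also $|h_a(\theta)|\gtrsim N$ when $N|\theta|$ is small. Hence $\norm{h_a}_t\asymp N^{1-1/t}$. Let $N\to\infty$ in both families.
\end{proof}

\begin{theorem}\label{thmseq}
Let $\Lambda$ be an adapted lattice. If \eqref{U} holds, then $\norm{c}_Y\lesssim\norm{c}_{\ell^{r,s}}$ for all sequences $c$. Conversely, this estimate for finite sequences implies \eqref{U}. The same is true of \eqref{L} and the estimate $\norm{c}_{\ell^{r,s}}\lesssim\norm{c}_Y$.
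\end{theorem}
\begin{proof}
\emph{Step 1: necessity.} Given $w\neq0$, replace each of its non-zero coordinates in the adapted basis by $1$. The resulting $\lambda\in\Lambda$ lies in exactly the same subspaces among $X,Z_1,Z_2,Z_3$ as $w$. So it suffices to check the conditions at lattice points.

Let $c$ be supported on $\bZ\lambda$, with $a_j=c_{j\lambda}$. Then
\begin{equation}\label{line}
\norm{c}_{\ell^{r,s}}=\norm{a}_{\ell^{\sigma(\lambda)}},\qquad
\norm{c}_Y=\begin{cases}\norm{a}_{\ell^{\tau(\lambda)}},&\lambda\notin Z_2,\\ \norm{h_a}_{L^{\tau(\lambda)}(\bT)},&\lambda\in Z_2.\end{cases}
\end{equation}
Indeed, if $\lambda\notin Z_2$, each non-zero $P_\nu$ has constant modulus $|a_j|$ for a single $j$. Different values of $j$ give different values of $\lambda_4$ if $\lambda\notin Z_3$, and different values of $\lambda_3$, with $\lambda_4=0$, if $\lambda\in Z_3$. If $\lambda\in Z_2$, only $P_0(\theta)=h_a(\lambda_1\cdot\theta_1+\lambda_2\cdot\theta_2)$ is non-zero. Its norm is $\norm{h_a}_p$ if $\lambda_2\neq0$, and $\norm{h_a}_q$ if $\lambda_2=0$.

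The conditions now follow from the choice $a=\mathbf 1_{\{1,\dots,N\}}$ when $\lambda\notin Z_2$, and from Lemma \ref{tests} when $\lambda\in Z_2$.

\emph{Step 2: reordering the variables.} For each $j$ with $\Lambda_j\neq\{0\}$, let $\alpha_j$ and $\beta_j$ be the maximum and the minimum of $\sigma$ on $Z_j\setminus Z_{j-1}$. Write $\norm{c}_\alpha$ for the norm of $\ell^{\alpha_4}_4\ell^{\alpha_3}_3\ell^{\alpha_2}_2\ell^{\alpha_1}_1$ in the variables $\lambda_j$, and define $\norm{c}_\beta$ likewise. We claim that
\begin{equation}\label{reorder}
\norm{c}_\alpha\leq\norm{c}_{\ell^{r,s}}\leq\norm{c}_\beta.
\end{equation}

Give the coordinate along each basis vector $e$ the exponent $\sigma(e)$. Order the coordinates with those of $\Lambda_1$ innermost, followed by those of $\Lambda_2,\Lambda_3,\Lambda_4$. The resulting iterated norm lies between $\norm{c}_\alpha$ and $\norm{c}_\beta$. It is obtained from $\norm{c}_{\ell^{r,s}}$ by moving exponents $s$ inside past exponents $r$. By Minkowski's inequality, it is at most $\norm{c}_{\ell^{r,s}}$ if $s\leq r$, and at least $\norm{c}_{\ell^{r,s}}$ if $s\geq r$. This proves the first inequality in \eqref{reorder} for $s\leq r$ and the second one for $s\geq r$.

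For the remaining cases, let $j_0$ be the largest index with $Z_{j_0}\subseteq X$. Then $\alpha_j=\beta_j=r$ for $j\leq j_0$. For $j>j_0$, a non-empty set $Z_j\setminus Z_{j-1}$ spans $Z_j$, so it is not contained in $X$, and $\sigma$ takes the value $s$ on it. If $r<s$, it follows that $\norm{c}_\alpha$ is the $\ell^r$-norm over $\Lambda\cap Z_{j_0}$ followed by the $\ell^s$-norm in the other coordinates. It arises from $\norm{c}_{\ell^{r,s}}$ by raising some exponents from $r$ to $s$, so it is smaller. If $s<r$, the same description applies to $\norm{c}_\beta$, which is therefore larger. This proves \eqref{reorder}.

\emph{Step 3: sufficiency of \eqref{U}.} Condition \eqref{U} reads
\[
\alpha_1,\alpha_2\leq2,\qquad q\leq\alpha_1',\qquad p\leq\alpha_2',\qquad\alpha_3\leq p,\qquad\alpha_4\leq q,
\]
where conditions on missing indices are omitted. We claim that also
\begin{equation}\label{hidden}
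\alpha_2\leq\alpha_1',\qquad\alpha_3\leq\alpha_1'.
\end{equation}
The first inequality is clear, and so is the second if $\alpha_3=\alpha_1$. Otherwise $\{\alpha_1,\alpha_3\}=\{r,s\}$. Choose $w_1\in Z_1\setminus\{0\}$ with $\sigma(w_1)=\alpha_1$. Lemma \ref{algebra} (ii) gives $w\notin Z_3$ with $\sigma(w)=\alpha_3$. Then \eqref{U} at $w$ yields $\alpha_3\leq q\leq\alpha_1'$.

Let $\norm{c}_\alpha<\infty$. The sequences $(c_{\kappa+\nu})_\kappa$ are bounded in $\ell^2$, so $c$ is regular. Let $\check c$ be the Fourier series of $c$ in the variable $\lambda_1$ only. For fixed $\lambda_4$,
\[
\norm{P}_{L^q_1\ell^p_3L^p_2}
\leq\norm{\check c}_{L^{\alpha_1'}_1\ell^{\alpha_3}_3\ell^{\alpha_2}_2}
\leq\norm{\check c}_{\ell^{\alpha_3}_3\ell^{\alpha_2}_2L^{\alpha_1'}_1}
\leq\norm{c}_{\ell^{\alpha_3}_3\ell^{\alpha_2}_2\ell^{\alpha_1}_1}.
\]
The first step uses the Hausdorff--Young inequality in $\lambda_2$ and the monotonicity of the norms. The second is Minkowski's inequality, which applies by \eqref{hidden}. The third is the Hausdorff--Young inequality in $\lambda_1$. Since $\alpha_4\leq q$, we get $\norm{c}_Y\leq\norm{c}_\alpha\leq\norm{c}_{\ell^{r,s}}$.

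\emph{Step 4: sufficiency of \eqref{L}.} Condition \eqref{L} reads
\[
\beta_1,\beta_2\geq2,\qquad\beta_1'\leq q,\qquad\beta_2'\leq p,\qquad\beta_3\geq p,\qquad\beta_4\geq q.
\]
As before, $\beta_1'\leq\beta_2$ and $\beta_1'\leq\beta_3$. Indeed, if $\beta_3\neq\beta_1$, Lemma \ref{algebra} (ii) and \eqref{L} give $\beta_3\geq q\geq\beta_1'$.

Let $c$ be regular, and let $\check c$ consist of the Fourier coefficients of the functions $P_\nu$ in the variable $\theta_2$ only. For fixed $\lambda_4$, the same three inequalities give
\[
\norm{c}_{\ell^{\beta_3}_3\ell^{\beta_2}_2\ell^{\beta_1}_1}
\leq\norm{\check c}_{\ell^{\beta_3}_3\ell^{\beta_2}_2L^{\beta_1'}_1}
\leq\norm{\check c}_{L^{\beta_1'}_1\ell^{\beta_3}_3\ell^{\beta_2}_2}
\leq\norm{P}_{L^q_1\ell^p_3L^p_2}.
\]
Since $\beta_4\geq q$, we conclude that $\norm{c}_{\ell^{r,s}}\leq\norm{c}_\beta\leq\norm{c}_Y$.
\end{proof}

\section{Proof of Lemma \ref{gabor}}\label{appB}

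(i) Assume $\norm{g}_2=1$. On $R\Lambda$ define $a(\lambda)=|\la g,\rho(\lambda)g\ra|$ for $\lambda\neq0$, and $a(0)=0$. This sequence decays rapidly, and $\norm{a}_{\ell^1}<1$ for large $R$. Write
\[
\la\rho(\lambda)g,\rho(\mu)g\ra=\delta_{\mu,\lambda}-B_{\mu\lambda},\qquad|B_{\mu\lambda}|=a(\mu-\lambda).
\]
If $\delta$ is the unit sequence at the origin, then $|B^n\delta|\leq a^{*n}$. Since $v_N(z_1+\dots+z_n)\leq n^N\sum_iv_N(z_i)$, we have
\[
\norm{a^{*n}}_{\ell^1_{v_N}}\leq n^{N+1}\norm{a}_{\ell^1_{v_N}}\norm{a}_{\ell^1}^{n-1},\qquad n\geq1,\ N\geq0.
\]
So $b=\sum_{n\geq0}B^n\delta$ decays rapidly and solves $(I-B)b=\delta$. The function $\gamma=\sum_\lambda b_\lambda\rho(\lambda)g\in\cS$ has the required property.

(ii) Apply (i) to $(\varepsilon\Lambda)^\circ=\varepsilon^{-1}\Lambda^\circ$, and multiply $\gamma$ by $|\varepsilon\Lambda|$. Then \eqref{janssen} gives the expansion for $f\in\cS$. It converges in $\cS$, because the coefficients decay rapidly. The biorthogonality relation is symmetric in $g$ and $\gamma$, so the expansion also holds on $\cS$ with their roles exchanged. By duality, this gives the statement for $f\in\cS'$.\qed

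\end{document}
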